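\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}

\allowdisplaybreaks
\begin{document}
\title[]{Fujimoto theorem for complete hypersurfaces with vanishing $\sigma_{n-1}$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Fujimoto's four-point theorem to complete admissible hypersurfaces of $\R^{n+1}$ with $\sigma_{n-1}=0$, and in particular to scalar-flat hypersurfaces of $\R^4$. We impose a curvature condition which is void for $n=2$ and holds whenever the second fundamental form is bounded. Then either the Gauss-Kronecker curvature vanishes identically, or the Gauss map omits a set of $(n-2)$-dimensional measure at most $\frac{n^2}{2(n-1)}|\Sp^{n-2}|$. Explicit examples show that the dimension $n-2$ is optimal.
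\end{abstract}
\maketitle

\section{Introduction}

Osserman \cite{Osserman1959} proved Nirenberg's conjecture that the Gauss image of a complete non-flat minimal surface in $\R^3$ is dense. Xavier \cite{Xavier} later showed that at most six points can be omitted, and Fujimoto \cite{Fujimoto} reached the sharp number four. We refer to Ros \cite{Ros} for another proof and further references. For minimal hypersurfaces of large dimension even the density fails, because of the entire graphs of Bombieri-De Giorgi-Giusti \cite{BDG}. In this paper we study a different generalization of minimal surfaces, namely the hypersurfaces whose principal radii of curvature add up to zero.

Let us fix the notation. Throughout, $X:M^n\to\R^{n+1}$, $n\geq2$, is a smooth immersion of a connected manifold, with induced metric $g$ and Gauss map $\nu:M\to\Sp^n$. Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of the shape operator $A$, where $\mathrm{d}\nu=\mathrm{d}X\circ A$. We write $\sigma_k$ for their $k$th elementary symmetric function, and $K=\sigma_n$ for the Gauss-Kronecker curvature. Our equation is
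\begin{equation}\label{eq:main}
\sigma_{n-1}=0\qquad\text{on } M.
\end{equation}
It describes minimal surfaces for $n=2$, and scalar-flat hypersurfaces of $\R^4$ for $n=3$. We call a solution \emph{admissible} if, wherever $K\neq0$, all principal curvatures but one have the same sign. This is the case if $A$ lies in the closure of the G{\aa}rding cone $\Gamma_{n-1}^+$, and it is automatic for $n\leq3$. Denote by
\[
E:=\Sp^n\setminus\nu(M)
\]
the omitted set, and by $\Hm^s$ the Hausdorff measure, normalized to agree with Lebesgue measure on $\R^s$.

The Gauss map of solutions to \eqref{eq:main} was studied by Alencar-do Carmo-Elbert \cite{ACE} in connection with stability. They conjectured that $\R^4$ contains no complete stable scalar-flat hypersurface with nowhere vanishing $K$. If $\nu(M)$ lies in an open hemisphere, then a component of $\nu$ is a positive Jacobi field and $M$ is stable. So their conjecture contains the hemisphere case of Nirenberg's problem for scalar-flat hypersurfaces. Alencar-Santos-Zhou \cite{ASZ} confirmed the conjecture for finite total curvature. Silva Neto \cite{SilvaNeto} confirmed it under polynomial volume growth together with the pinching $|K|\geq c|\sigma_1|^3$. We are not aware of an earlier bound for the omitted set when $n\geq3$.

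Our result needs no assumption on volume growth, topology, properness or embeddedness. Instead we impose a pointwise condition where the curvature is large: for some constants $\Lambda_0,c_0>0$,
\begin{equation}\label{eq:cond}
|K|\geq c_0|A|^n\qquad\text{at every point where } |A|>\Lambda_0.
\end{equation}
This holds if $A$ is bounded. It also holds under Silva Neto's pinching, and on every minimal surface.

\begin{thm}\label{thm:Main}
Let $M^n$ be a complete admissible solution to \eqref{eq:main} with $K\not\equiv0$.
\begin{enumerate}[\rm (i)]
\item If \eqref{eq:cond} holds, then
\[
\Hm^{n-2}(E)\leq\frac{n^2}{2(n-1)}\,|\Sp^{n-2}|.
\]
\item If $n=3$ and the Ricci curvature of $M$ is bounded below, then $\Hm^1(E)\leq9\pi$.
\end{enumerate}
\end{thm}

For $n=2$, part (i) is exactly Fujimoto's theorem, since $|\Sp^0|=2$. For $n=3$ it gives $\Hm^1(E)\leq9\pi/2$, so that the Gauss map cannot omit three great circles. When $n=3$ and $\sigma_2\equiv K\equiv0$, the rank of $A$ is at most one and $M$ is flat. By Hartman-Nirenberg \cite{HN}, we obtain the following Nirenberg-type statement.

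\begin{cor}\label{cor}
Let $M^3\to\R^4$ be a complete scalar-flat hypersurface which satisfies \eqref{eq:cond} or has Ricci curvature bounded below. Then either its Gauss image is dense, or it is a cylinder over a plane curve.
\end{cor}

In contrast to the case of surfaces, the omitted set need not be finite. In fact the dimension in Theorem \ref{thm:Main} cannot be lowered.

\begin{thm}\label{thm:Example}
Let $n\geq3$ and $0<a<|\Sp^{n-2}|$. There is a properly immersed admissible solution to \eqref{eq:main}, with $A$ bounded and $K$ nowhere zero, such that $\Hm^{n-2}(E)=a$. Its Gauss map is a diffeomorphism onto the complement of two antipodal caps of a great $(n-2)$-sphere.
\end{thm}

We do not settle the conjecture of Alencar-do Carmo-Elbert in full. Corollary \ref{cor} proves it only when the Gauss image is not dense and one of the two curvature conditions holds. For $n\geq3$ we have not removed these conditions, nor determined the best constant in Theorem \ref{thm:Main}.

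The proof replaces complex analysis by two differential inequalities. In the metric pulled back by $\nu$, admissibility gives
\[
\Delta_0\log|K|\geq-n^2 .
\]
On the other hand, if $E$ is larger than allowed in part (i), then a potential of $\Hm^{n-2}$ on $E$ produces an auxiliary function $\Psi$ with
\[
\Delta\Psi\geq n^2+\varepsilon e^{\Psi}\qquad\text{on }\nu(M);
\]
see Proposition \ref{prop:aux}. The maximum principle applied to $e^\Psi|K|$, as in the Schwarz lemma of Ahlfors \cite{Ahlfors} and Yau \cite{Yau}, then forces $K\equiv0$.

\section{Preliminaries}

In this section $M$ is an admissible solution to \eqref{eq:main}. On the open set $\{K\neq0\}$ we use the metric $g_0=\nu^*g_{\Sp^n}$, with Laplacian $\Delta_0$. Let $B=A^{-1}$, with eigenvalues $r_i=1/\kappa_i$, and let $|B|^2=\sum_ir_i^2$. We first record two standard facts.

\begin{enumerate}[(a)]
\item The bilinear form $g_0(B\cdot,\cdot)$ equals $\nabla_0^2h+hg_0$, where $h=\langle X,\nu\rangle$. So it is a Codazzi tensor for $g_0$. It is trace-free, because $\sigma_{n-1}=K\sum_ir_i$. Since $g_0$ has constant curvature one, the Ricci identity gives
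\begin{equation}\label{eq:simons}
\Delta_0B=nB .
\end{equation}
\item The Newton transformation $T_{n-2}(A)$ is divergence-free for $g$; see Reilly \cite{Reilly}. Its eigenvalues are $Kr_i\sum_{j\neq i}r_j=-Kr_i^2$, so that
\begin{equation}\label{eq:newton}
T_{n-2}(A)=-KB^2,\qquad |K|\,|B|^2=2|\sigma_{n-2}| .
\end{equation}
Since $\mathrm{d}v_{g_0}=|K|\ud v_g$, it follows that for every smooth function $f$,
\begin{equation}\label{eq:laplace}
\Delta_0f=\sum_ir_i^2\,\nabla^2_gf(e_i,e_i),\qquad |\nabla f|_{g_0}^2=\sum_ir_i^2\,(e_if)^2 .
\end{equation}
Here $e_1,\dots,e_n$ are $g$-orthonormal principal directions.
\end{enumerate}

For harmonic functions in $\R^3$, the superharmonicity of the logarithm of the Hessian determinant goes back to Lewy \cite{Lewy} and Gleason-Wolff \cite{GW}. Similar algebra appears in the work of Wang-Yuan \cite{WY} on the special Lagrangian equation. We need the following spherical version.

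\begin{lem}\label{lem:lewy}
On $\{K\neq0\}$ there holds $\Delta_0\log|K|\geq-n^2$.
\end{lem}

\begin{proof}
Choose a $g_0$-orthonormal frame which diagonalizes $B$ at the point in question. By (a), the covariant derivative $B_{ijk}$ is totally symmetric and trace-free. Since $K=1/\det B$, equation \eqref{eq:simons} gives
\[
\Delta_0\log|K|=-n^2+Q,\qquad Q:=\sum_{i,j,k}\frac{B_{ijk}^2}{r_ir_j}.
\]
It remains to show $Q\geq0$. The expression $Q$ does not change under $B\mapsto-B$. So we may assume that $r_1,\dots,r_{n-1}>0$ and $r_n=-(r_1+\dots+r_{n-1})$.

For three distinct indices $i,j,k$, the total coefficient of $B_{ijk}^2$ in $Q$ is
\[
\frac{2(r_i+r_j+r_k)}{r_ir_jr_k}.
\]
If $n\notin\{i,j,k\}$, this is positive. Otherwise the numerator is nonpositive and the denominator is negative. So these terms are nonnegative.

The remaining terms of $Q$ add up to $\sum_kQ_k$, where
\[
Q_k=\sum_ic_ia_i^2,\qquad a_i=B_{iik},\qquad c_k=\frac1{r_k^2},\qquad c_i=\frac{1+2r_i/r_k}{r_i^2}\quad(i\neq k).
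\]
Fix $k$, and note that $\sum_ia_i=0$. If all $c_i\geq0$, then $Q_k\geq0$. Suppose that $c_l<0$ for some $l$. Then either $k<n$ and $l=n$, or $k=n$ and $r_l>|r_n|/2$. In both cases the numbers $r_i$ with $i\neq k,l$ are positive, and their sum $\rho\geq0$ satisfies $1+2\rho/r_k>0$. In particular $c_i>0$ for all $i\neq l$.

Put $\psi(r)=r^2/(1+2r/r_k)$. The quotient $\psi(r)/r$ is increasing on $(0,\rho]$, hence $\sum_{i\neq k,l}\psi(r_i)\leq\psi(\rho)$. Using $r_l=-(r_k+\rho)$, we obtain
\[
\sum_{i\neq l}\frac1{c_i}\leq r_k^2+\psi(\rho)=\frac{(r_k+\rho)^2}{1+2\rho/r_k}=-\psi(r_l)=\frac1{|c_l|}.
\]
By the Cauchy-Schwarz inequality,
\[
a_l^2=\Big(\sum_{i\neq l}a_i\Big)^2\leq\frac1{|c_l|}\sum_{i\neq l}c_ia_i^2 ,
\]
that is, $Q_k\geq0$.
\end{proof}

Next we construct the auxiliary function. For $x\in\Sp^n$, let $D_t(x)=\{y\in\Sp^n:|x-y|\leq t\}$, where $|x-y|$ is the Euclidean distance. Let $\omega_s$ be the volume of the unit ball of $\R^s$, with $\omega_0=1$. We will use
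\begin{equation}\label{eq:volumes}
|\Sp^{n-1}|=2\pi\omega_{n-2},\qquad |\Sp^n|=\frac{2\pi}{n-1}|\Sp^{n-2}| .
\end{equation}

\begin{lem}\label{lem:density}
Let $Z\subset\Sp^n$ be a Borel set with $\Hm^{n-2}(Z)>a>0$, and let $\delta>0$. There are a compact set $Z_0\subset Z$ and $t_0>0$ such that the restriction $\mu$ of $\Hm^{n-2}$ to $Z_0$ satisfies $a<\mu(\Sp^n)<\infty$ and
\begin{equation}\label{eq:density}
\mu(D_t(x))\leq(1+\delta)\,\omega_{n-2}\,t^{n-2}\qquad\text{for all } x\in\Sp^n,\ 0<t\leq t_0 .
\end{equation}
\end{lem}

\begin{proof}
For $n=2$, take a finite subset of $Z$ with more than $a$ points. Let $n\geq3$. By the theorem of Besicovitch and Davies \cite{Davies}, the Hausdorff measure of a Borel set is the supremum of the measures of its compact subsets of finite measure. So there is a compact set $Z_1\subset Z$ with $a<\Hm^{n-2}(Z_1)<\infty$.

By the upper convex density theorem \cite[Theorem 2.3]{Falconer}, for $\Hm^{n-2}$-almost every $y\in Z_1$,
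\[
\lim_{t\to0}\ \sup\frac{\Hm^{n-2}(Z_1\cap U)}{\omega_{n-2}(\operatorname{diam}U/2)^{n-2}}=1 .
\]
Here the supremum is taken over the convex sets $U\subset\R^{n+1}$ with $y\in U$ and $0<\operatorname{diam}U\leq t$. By Egorov's theorem, the convergence is uniform on a compact set $Z_0\subset Z_1$ of measure greater than $a$. We obtain \eqref{eq:density} by taking for $U$ any small ball which meets $Z_0$.
\end{proof}

\begin{prop}\label{prop:aux}
Let $m\in\{1,2\}$, and let $Z\subset\Sp^n$ be a Borel set with
\[
\Hm^{n-2}(Z)>a_m:=\frac{n^2}{m(n-1)}|\Sp^{n-2}| .
\]
Then there are a compact set $Z_0\subset Z$, a number $\varepsilon>0$ and a function $\Psi\in C^\infty(\Sp^n\setminus Z_0)$, bounded from below, such that
\begin{equation}\label{eq:aux}
\Delta\Psi\geq n^2+\varepsilon e^{2\Psi/m}\qquad\text{in }\Sp^n\setminus Z_0 .
\end{equation}
\end{prop}

\begin{proof}
Choose $\theta\in(0,1)$ with $\Hm^{n-2}(Z)>a_m/\theta$. Then choose $\delta>0$ so small that
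\[
\gamma:=2\theta(1+\delta)^2<2-\delta .
\]
Let $Z_0$ and $\mu$ be given by Lemma \ref{lem:density} with $a=a_m/\theta$. Below, $C$ denotes positive constants which depend only on these choices. Note that $\mu(D_t(x))\leq Ct^{n-2}$ for all $x$ and all $t>0$.

Let $G\geq0$ be a rotation invariant Green function of $\Sp^n$, so that $-\Delta G(\cdot,y)=\delta_y-|\Sp^n|^{-1}$. As $t=|x-y|\to0$, it is asymptotic to $|\Sp^{n-1}|^{-1}\int_t^1s^{1-n}\ud s$. By Fubini's theorem, every measure $\lambda\geq0$ on $\Sp^n$ therefore satisfies
\begin{equation}\label{eq:green}
\int G(x,y)\ud\lambda(y)\leq\frac{1+\delta}{|\Sp^{n-1}|}\int_0^1\lambda(D_t(x))\,t^{1-n}\ud t+C\lambda(\Sp^n).
\end{equation}
Define
\[
\Psi_0(x)=2\pi m\theta\int G(x,y)\ud\mu(y),\qquad f=e^{2\Psi_0/m}.
\]
These functions are smooth outside $Z_0$, which has zero volume. By \eqref{eq:volumes},
\begin{equation}\label{eq:psi0}
\Delta\Psi_0=\frac{m\theta(n-1)}{|\Sp^{n-2}|}\,\mu(\Sp^n)>n^2\qquad\text{in }\Sp^n\setminus Z_0 .
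\end{equation}

We claim that $f$ is integrable and has a bounded Green potential. For $x\notin Z_0$, let $\rho(x)>0$ be the infimum of those $t\in(0,1]$ for which $\mu(D_t(x))\geq t^{n-2+\delta}$. If there is no such $t$, put $\rho(x)=1$. We apply \eqref{eq:green} to $\mu$. The range $t<\rho(x)$ contributes at most $1/\delta$ to the integral on the right, and in the remaining range we use \eqref{eq:density}. In view of \eqref{eq:volumes}, this gives
\[
\frac2m\Psi_0(x)\leq4\pi\theta\,\frac{(1+\delta)^2}{2\pi}\log\frac1{\rho(x)}+C,
\]
that is,
\begin{equation}\label{eq:f}
f\leq C\rho^{-\gamma}.
\end{equation}

Let $z\in\Sp^n$ and $0<t\leq\tau\leq1$. By the Vitali covering lemma, the set $\{\rho<t\}\cap D_\tau(z)$ is covered by balls $D_{5t_i}(x_i)$ with the following properties: $x_i\in D_\tau(z)$, $t_i<t$, the balls $D_{t_i}(x_i)$ are disjoint, and $\mu(D_{t_i}(x_i))\geq t_i^{n-2+\delta}$. Hence
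\[
\big|\{\rho<t\}\cap D_\tau(z)\big|\leq C\sum_it_i^n\leq Ct^{2-\delta}\mu(D_{2\tau}(z))\leq Ct^{2-\delta}\tau^{n-2}.
\]
We sum this over $t=2^{-j}\tau$, and use \eqref{eq:f} and $\gamma+\delta<2$ to get
\[
\int_{D_\tau(z)}f\leq C\tau^{n-\gamma}+C\tau^{n-2}\sum_{j\geq0}(2^{-j}\tau)^{2-\delta-\gamma}\leq C\tau^{n-\gamma-\delta}.
\]
Thus $f$ is integrable. By \eqref{eq:green}, the function $V(x)=\int G(x,y)f(y)\ud y$ satisfies
\[
0\leq V\leq C+C\int_0^1\tau^{1-\gamma-\delta}\ud\tau<\infty ,
\]
which proves the claim.

We have $\Delta V=\bar f-f$, where $\bar f$ is the mean value of $f$. So $V$ is smooth outside $Z_0$. Put $\Psi=\Psi_0-\varepsilon V$. This function is bounded from below, and $\Psi\leq\Psi_0$. For small $\varepsilon>0$, the strict inequality in \eqref{eq:psi0} yields
\[
\Delta\Psi=\Delta\Psi_0-\varepsilon\bar f+\varepsilon f\geq n^2+\varepsilon e^{2\Psi/m}. \qedhere
\]
\end{proof}

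\section{Proof of Theorem \ref{thm:Main}}

Both parts follow from a local curvature estimate. We denote by $\mathcal B_R(p)$ the closed intrinsic ball of $(M,g)$.

\begin{lem}\label{lem:local}
Let $M$ be a complete admissible solution to \eqref{eq:main}, let $m\in\{1,2\}$, and assume that $\Hm^{n-2}(E)>a_m$. There is a constant $C$, depending only on $n$, $m$ and $E$, with the following property. Suppose that $\Lambda,R>0$ and $\Lambda R\geq1$. Suppose also that on $\mathcal B_R(p)$ the sectional curvature is at least $-\Lambda^2$, and that $|K||B|^m\leq\Theta$ wherever $K\neq0$, where $\Theta\geq0$. Then
\begin{equation}\label{eq:local}
|K(p)|\leq C\,\Theta\,(\Lambda/R)^{m/2}.
\end{equation}
\end{lem}

\begin{proof}
The set $E$ is Borel, since $\nu(M)$ is $\sigma$-compact. Let $\Psi$ be given by Proposition \ref{prop:aux} with $Z=E$. We write $\Psi$ also for the smooth function $\Psi\circ\nu$ on $M$. Let $d$ be the distance from $p$, and consider
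\[
F=\eta^me^{\Psi}|K|,\qquad \eta=1-\frac{d^2}{R^2},
\]
on the compact set $\mathcal B_R(p)$. We may assume $K(p)\neq0$. Then $F$ attains a positive maximum at a point $x$, where $\eta>0$ and $K\neq0$. By Calabi's upper barrier argument \cite{Calabi}, we may compute as if $d^2$ were smooth at $x$.

The Hessian comparison theorem gives $\nabla_g^2d^2\leq2(1+\Lambda R)g$. Hence, by \eqref{eq:laplace} and $\Lambda R\geq1$,
\[
\Delta_0\log\eta=\frac{\Delta_0\eta}{\eta}-\frac{|\nabla\eta|_{g_0}^2}{\eta^2}
\geq-\frac{2(1+\Lambda R)+4}{R^2\eta^2}|B|^2\geq-\frac{8\Lambda}{R\eta^2}|B|^2 .
\]
Near $x$, the map $\nu$ is a local isometry from $g_0$ to the round metric. So Lemma \ref{lem:lewy} and \eqref{eq:aux} give, at $x$,
\[
0\geq\Delta_0\log F\geq\varepsilon e^{2\Psi/m}-\frac{8m\Lambda}{R\eta^2}|B|^2 .
\]
Therefore
\[
F(p)\leq F(x)=\big(\eta^2e^{2\Psi/m}\big)^{m/2}|K|\leq\Big(\frac{8m\Lambda}{\varepsilon R}\Big)^{m/2}\Theta .
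\]
Since $F(p)=e^{\Psi(p)}|K(p)|$ and $\Psi$ is bounded from below, \eqref{eq:local} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
(i) Suppose that $\Hm^{n-2}(E)>a_2$. If $|A|\leq\Lambda$ on $\mathcal B_R(p)$, then the sectional curvature there is at least $-\Lambda^2$ by the Gauss equation, and $|K||B|^2\leq C\Lambda^{n-2}$ by \eqref{eq:newton}. So Lemma \ref{lem:local} with $m=2$ shows that
\begin{equation}\label{eq:scale}
|K(p)|\leq\frac{C\Lambda^n}{\Lambda R}\qquad\text{whenever } |A|\leq\Lambda \text{ on }\mathcal B_R(p)\text{ and }\Lambda R\geq1 .
\end{equation}
If $A$ is bounded on $M$, we let $R\to\infty$ and obtain $K\equiv0$, a contradiction.

If $A$ is unbounded, take an integer $j>\Lambda_0$ and a point $q$ with $|A(q)|\geq j$. Let $p$ be a maximum point of the function $(1-d(q,\cdot))|A|$ on $\mathcal B_1(q)$, and put
\[
R=\tfrac12\big(1-d(q,p)\big),\qquad \Lambda=2|A(p)| .
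\]
Then $|A(p)|\geq j$ and $\Lambda R\geq j$. On $\mathcal B_R(p)$ we have $1-d(q,\cdot)\geq R$, hence $|A|\leq\Lambda$. By \eqref{eq:cond} and \eqref{eq:scale},
\[
c_0\,2^{-n}\Lambda^n\leq|K(p)|\leq\frac{C\Lambda^n}{j}.
\]
This is impossible for large $j$.

(ii) After a dilation we may assume that $\mathrm{Ric}\geq-g$. Since the scalar curvature vanishes, we have $\kappa_i\kappa_j=-\mathrm{Ric}(e_k,e_k)\leq1$ for $\{i,j,k\}=\{1,2,3\}$. The three products $\kappa_i\kappa_j$ add up to zero, so they lie in $[-2,1]$. Thus the sectional curvature is at least $-2$, and
\[
|K||B|\leq\sum_k|Kr_k|=\sum_{i<j}|\kappa_i\kappa_j|\leq6\qquad\text{on }\{K\neq0\}.
\]
For $n=3$ we have $a_1=9\pi$. If $\Hm^1(E)>9\pi$, we apply Lemma \ref{lem:local} with $m=1$, $\Lambda=\sqrt2$ and $\Theta=6$. Letting $R\to\infty$ gives $K\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:Example}}

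The support functions of our examples are classical Lam\'e harmonics of the second kind in conical coordinates. We verify all the properties that we need.

\begin{proof}[Proof of Theorem \ref{thm:Example}]
Write $x=(x_0,x')\in\R\times\R^n$. Fix $b>1$, and put $b_1=b_2=1$ and $b_3=\dots=b_n=b$. For $|t|<1$, define
\[
N_t(x')=\Big(\sum_{j=1}^n\frac{x_j^2}{b_j^2-t^2}\Big)^{1/2},\qquad \Pi(t)=\prod_{j=1}^n(b_j^2-t^2).
\]
For $x'\neq0$, the function $t\mapsto tN_t(x')$ has positive derivative. So the equation $x_0=tN_t(x')$ defines a smooth function $t(x)$, homogeneous of degree zero, on the complement of the closed cone
\[
\widehat Z=\big\{x_1=x_2=0,\ \ x_3^2+\dots+x_n^2\leq(b^2-1)x_0^2\big\}.
\]
The set $Z=\widehat Z\cap\Sp^n$ consists of the two caps $|x_0|\geq1/b$ of the great sphere $\{x_1=x_2=0\}$. We choose $b$ so that $\Hm^{n-2}(Z)=a$.

Let $\Phi$ be the odd primitive of $t^{-2}\Pi(t)^{-1/2}$ on $0<|t|<1$. Then $t\Phi(t)$ extends to a smooth even function on $(-1,1)$. Hence
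\[
h(x)=N_t(x')\,t\Phi(t)\Big|_{t=t(x)}
\]
is smooth on $\R^{n+1}\setminus\widehat Z$, even in $x_0$, and homogeneous of degree one. Moreover $h=x_0\Phi(t)$ where $x_0\neq0$.

We first show that $h$ is harmonic. By symmetry and continuity it suffices to consider $x_0>0$. Put $u=t^2$, $\beta_0=0$ and $\beta_j=b_j^2$. Then $u$ satisfies $\sum_{i=0}^nx_i^2/(u-\beta_i)=0$. Let $P$ be the vector with components $P_i=x_i/(u-\beta_i)$. Implicit differentiation gives $\nabla u=2P/|P|^2$. With $S=\sum_iP_i^2/(u-\beta_i)$, we compute
\[
\operatorname{div}P=\sum_i\frac1{u-\beta_i}-\frac{2S}{|P|^2},\qquad P\cdot\nabla|P|^2=-2S .
\]
It follows that $\Delta u=2|P|^{-2}\sum_i(u-\beta_i)^{-1}$. Regarding $\Phi$ as a function of $u$, we obtain
\[
\Delta h=\frac{4x_0}{|P|^2}\bigg[\Phi_{uu}+\Phi_u\Big(\frac1u+\frac12\sum_{i=0}^n\frac1{u-\beta_i}\Big)\bigg]=0 ,
\]
because $\Phi_u=\frac12u^{-3/2}\Pi^{-1/2}$.

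Next we estimate the Hessian at a point $x\in\Sp^n\setminus Z$ with $x_0>0$. Let $v$ be orthogonal to both $x$ and $P$. These vectors form a space of dimension $n-1$. Since $\mathrm{d}u(v)=0$,
\begin{equation}\label{eq:hess}
D^2h(v,v)=x_0\Phi_u\,D^2u(v,v)=\frac{N_t(x')}{t^2|P|^2\sqrt\Pi}\,q(v),\qquad q(v):=\frac{v_0^2}{t^2}-N_t(v')^2 .
\end{equation}
The vector $x$ is null for the quadratic form $q$, and $P^\perp$ is its $q$-orthogonal complement. So we can write $v=\alpha x+(0,w)$, where $w$ is $N_t$-orthogonal to $x'$. As $v$ is the orthogonal projection of $(0,w)$ to $x^\perp$, we get
\[
q(v)=-N_t(w)^2\leq-b^{-2}|w|^2\leq-b^{-2}|v|^2 .
\]
Moreover,
\[
t^2|P|^2\leq\frac{N_t(x')^2}{1-t^2},\qquad \sqrt\Pi\leq(1-t^2)\,b^{n-2},\qquad N_t(x')^2\leq\min\Big\{\frac1{t^2},\frac1{1-t^2}\Big\}\leq2 .
\]
Thus \eqref{eq:hess} yields $D^2h(v,v)\leq-c|v|^2$, where $c=b^{-n}/\sqrt2$. Consequently, the restriction $B$ of $D^2h$ to $x^\perp$ has $n-1$ eigenvalues at most $-c$. It is trace-free, because $D^2h\,x=0$ and $\Delta h=0$. So its last eigenvalue is at least $(n-1)c$. By symmetry and continuity, these bounds hold on all of $\Sp^n\setminus Z$.

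Let $M=\Sp^n\setminus Z$ and $X=\nabla h|_M$. Then $\mathrm{d}X=B$. So $X$ is an immersion with Gauss map $\nu(x)=x$ and shape operator $A=B^{-1}$. It is an admissible solution to \eqref{eq:main}, with $K$ nowhere zero, $A$ bounded and $E=Z$.

Finally, as $x\in M$ approaches $Z$, we have $|t|\to1$ and $\liminf|x_0|\geq1/b$. Since $\Pi$ has a double zero at $t=1$, we have $\Phi(t)\to+\infty$ as $t\to1$. Therefore
\[
|X(x)|\geq\langle X(x),x\rangle=h(x)=|x_0|\,\Phi(|t|)\to+\infty .
\]
Hence the immersion is proper, and in particular complete.
\end{proof}

\end{document}
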